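# Infinite-time bubbling for the half-harmonic map flow into the circle: a short proof and a correction of the rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sire, Wei and Zheng stated, with a long gluing argument, that the half-harmonic map flow from $\mathbb R$ to $\mathbb S^1$ can blow up in infinite time at any prescribed finite set. We give a short proof in which the remainder tends to zero uniformly on the whole line. At each fixed $x$ the flow is a Riccati equation, whose coefficient solves the linear half-heat equation up to an error integrable in time.

Their statement also says that the scale parameters decay exponentially. This holds as printed, because the statement does not determine those parameters. We show that it fails for the actual scales of the bubbles, whenever the remainder is uniformly small or the data are smooth with finite energy. For such data we also exclude finite-time blow-up.

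## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$. The half-harmonic map flow for $u(\cdot,t):\mathbb R\to\mathbb S^1$ is

$$u_t=-\Lambda u+\Big(\frac1{2\pi}\int_{\mathbb R}\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dy\Big)u,\qquad u(\cdot,0)=u_0. \tag{1.1}$$

A *solution* is smooth, with all derivatives bounded on $\mathbb R\times J$ for each compact interval $J$ of positive times. By *smooth finite-energy data* we mean $\mathbb S^1$-valued maps in

$$X=\{f\in L^\infty\cap\dot H^{1/2}:\ f'\in H^m\text{ for all }m\}.$$

The basic stationary solution is $\omega(y)=\big(\frac{2y}{y^2+1},\frac{y^2-1}{y^2+1}\big)$, with limit $\omega_\infty=(0,1)$.

### Previous results

Millot and Sire [7] classified the stationary solutions of finite energy. Well-posedness and bubbling theory are developed in [4, 6, 10, 12]. The main theorem of Sire, Wei and Zheng [9] reads as follows.

**Statement S.** *Let $q_1,\dots,q_k\in\mathbb R$ be distinct. There are an initial datum $u_0$ and smooth functions $\xi_j(t)\to q_j$, $0<\mu_j(t)\to0$, such that the solution of (1.1) has the form*

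$$u=\omega_\infty+\sum_{j=1}^k\Big(\omega\Big(\frac{x-\xi_j(t)}{\mu_j(t)}\Big)-\omega_\infty\Big)+\theta(x,t), \tag{1.2}$$

*where $\theta\to0$ as $t\to\infty$, uniformly away from the $q_j$. The $\mu_j$ decay exponentially.*

The only earlier argument I know is that of [9]. It uses inner–outer gluing, a nonlocal correction of the ansatz, nondegeneracy of $\omega$, Liouville theorems and modulation equations. That paper also conjectures that finite-time blow-up does not occur. The question is recorded as open in [5], and for the target $\mathbb S^1$ in [1].

### Results

In Statement S, $\theta$ is controlled only away from the $q_j$. So the statement does not tie $\mu_j$ to the solution, and even the constant map satisfies it. The substantive claim is that a bubble forms at each $q_j$. We prove this with control on the whole line.

**Theorem A.** *Let $q_1,\dots,q_k$ be distinct and $0<\beta<\frac12$. For every sufficiently small $\varepsilon>0$ there are smooth finite-energy data $u_0$ and constants $c_j>0$ such that the solution is global and, with $\ell_j(t)=c_j\exp(-2\varepsilon\log^\beta(3+t))$,*

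$$\sup_{x\in\mathbb R}\Big|u(x,t)-\omega_\infty-\sum_{j=1}^k\Big(\omega\Big(\frac{x-q_j}{\ell_j(t)}\Big)-\omega_\infty\Big)\Big|\longrightarrow0\qquad(t\to\infty).$$

**Corollary.** *Statement S holds, for a solution that forms a bubble at each $q_j$.*

*Proof.* Take the solution of Theorem A, $\xi_j=q_j$ and $\mu_j=e^{-t}$. Since $|\omega(y)-\omega_\infty|\le2/|y|$, we have $|\theta|\le o(1)+2\delta^{-1}\sum_j(\ell_j+\mu_j)$ wherever $\min_j|x-q_j|\ge\delta$. ∎

Here the actual scales are the $\ell_j$, not the $\mu_j$. The construction in [9] aims at bubbles whose actual scales are exponentially small. I do not prove that stronger assertion: the next theorem shows that it is false in the setting of [9].

**Theorem B.**

(i) *There are absolute constants $\delta_0,C_0>0$ with the following property. Let a solution, of finite or infinite energy, have the form (1.2) with $\xi_j\to q_j$ and $0<\mu_j\to0$. If $\|\theta(t)\|_\infty\le\delta\le\delta_0$ for all large $t$, then $\mu_j(t)\ge c\,t^{-C_0\delta}$ for some $c>0$ and all large $t$.*

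(ii) *For all smooth finite-energy data the solution is global, and $\int_0^T\|u_x\|_2^2\,dt\le Ce^{C\sqrt T}$ with $C=C(u_0)$.*

Part (ii) proves the conjecture of [9] for such data. It also excludes exponential scales with no assumption on $\theta$. Indeed, if $u(\xi(t)+\mu(t)y,t)\to\omega(y)$ merely at $y=0$ and $y=1$, then $\|u_x\|_2^2\ge1/\mu(t)$ for large $t$. Theorem B leaves out only solutions whose data lie outside $X$ and whose remainder is not uniformly small.

The ansatz of [9] is a uniformly small perturbation of the bubbles, so it falls under (i). The source of the discrepancy can be located. Section 3.3 of the arXiv version takes a small solution of $Z^*_t=-\Lambda Z^*$ with a limit $Z^*_0$ as $t\to\infty$. Section 3.5 obtains the rate $\kappa_0$ as an integral of difference quotients of $Z_0^*$. But a bounded solution has $\|Z_x^*\|_\infty=O(1/t)$, so $Z_0^*$ is constant and $\kappa_0=0$.

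### Method and credit

Sections 2–4 contain the whole proof of Theorem A. They use Picard iteration, standard Sobolev and Hardy inequalities, and the Poincaré–Miranda theorem. There is no gluing, linearized operator, nondegeneracy theorem or Liouville theorem. Sections 5 and 6 prove Theorem B and are not needed for Theorem A.

The new ingredients are the Riccati form (2.1), the estimate (3.2), which is insensitive to concentration, and the monotonicity in Lemma 4. Separating holomorphic and antiholomorphic energy is familiar from the harmonic map flow; see Topping [11]. From Gustafson, Nakanishi and Tsai [3] I take two ideas: estimate a derivative that vanishes on harmonic maps, and drive concentration by a slowly decaying tail. Gérard and Lenzmann [2] used Hardy spaces and Hankel operators for the related half-wave maps equation.

## 2. The Riccati form and local theory

Identify $\mathbb R^2$ with $\mathbb C$ by the rotation $(u_1,u_2)\mapsto u_2-iu_1$. Then $\omega(y)=\frac{y-i}{y+i}$ and $\omega_\infty=1$. Let $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, let $P_\pm$ project onto $\pm\xi>0$, and put

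$$[f]_s^2=\frac1{2\pi}\int_0^\infty\xi^{2s}|\hat f(-\xi)|^2\,d\xi .$$

Let $\mathcal H_\lambda$ be the space of bounded functions with spectrum in $[-\lambda,\infty)$. Thus $\mathcal H_0$ is the algebra of boundary values of bounded holomorphic functions in the upper half-plane, and $\mathcal H_\lambda=e^{-i\lambda x}\mathcal H_0$.

For $u=e^{i\phi}$ define

$$g=\tfrac12(\Lambda u+iu_x)=\Lambda P_-u .$$

The bracket in (1.1) equals $\operatorname{Re}(\bar u\Lambda u)$, so (1.1) says $u_t=\frac12(u^2\overline{\Lambda u}-\Lambda u)$. Substitute $\Lambda u=2g+\phi_xu$. The terms containing $\phi_x$ cancel, and we obtain

$$u_t=\bar g\,u^2-g,\qquad\text{equivalently}\qquad \phi_t=2\operatorname{Im}(u\bar g). \tag{2.1}$$

If $g$ is real and negative, this equation pushes every point of the circle except $-1$ towards $1$. That is how the bubbles will form.

For $m\ge2$, let $X^m$ be the Banach algebra with norm $\|f\|_\infty+\|f\|_{\dot H^{1/2}}+\|f'\|_{H^{m-1}}$, so that $X=\bigcap_m X^m$.

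**Lemma 1.** *For $u_0\in X$ with $|u_0|=1$, (1.1) has a unique maximal solution $u\in C([0,T_*);X)$. It satisfies $|u|=1$ and $u-u_0\in C^1([0,T_*);H^m)$ for all $m$, and it depends continuously on $u_0$ in $X^2$. If $T_*<\infty$, then $\|g(t)\|_{H^2}$ is unbounded.*

*Proof.* The nonlinearity is $B(u,\bar u)u$, where the bilinear operator $B$ has symbol

$$\frac1{2\pi}\int\frac{(1-e^{i\xi y})(1-e^{i\eta y})}{y^2}\,dy=\frac{|\xi|+|\eta|-|\xi+\eta|}2\in\big[0,\min(|\xi|,|\eta|)\big].$$

Where $|\eta|\le|\xi|$, bound the symbol by $|\eta|$ if $|\xi|\ge1$ and by $|\xi\eta|^{1/2}$ otherwise. Argue symmetrically where $|\xi|\le|\eta|$. Young's inequality gives

$$\|B(f,h)\|_{H^m}\le C\big(\|f\|_{X^m}\|h\|_{X^2}+\|f\|_{X^2}\|h\|_{X^m}\big).$$

With the usual product estimate, the nonlinearity is locally Lipschitz from $X^m$ to $H^m\subset X^m$ and has norm at most $C\|u\|_{X^2}^2\|u\|_{X^m}$. Also $e^{-t\Lambda}$ is a strongly continuous contraction semigroup on $X^m$. Picard iteration therefore gives existence, uniqueness, regularity and continuous dependence, for as long as $\|u\|_{X^2}$ stays bounded.

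The function $n=|u|^2-1$ solves $n_t+\Lambda n=2B(u,\bar u)n$, so $n=0$ by Gronwall's inequality. Hence $|u_x|^2=-\operatorname{Re}(\bar uu_{xx})\le|u_{xx}|$, and (2.1) gives $\|u_t\|_{H^2}\le C\|g\|_{H^2}(1+\|u_{xx}\|_2)$. So a bound on $\|g\|_{H^2}$ bounds $\|u\|_{X^2}$ on finite time intervals. ∎

## 3. The coefficient $g$ evolves almost linearly

**Lemma 2.** *Let $u\in X$, $|u|=1$ and $N=\bar gu^2$. For $s>0$,*

$$[N]_s\le C_s(1+[u]_{1/2})\,[u]_1[u]_{s+1/2},\qquad \int_0^\infty|\hat N(-\xi)|\,d\xi\le C(1+[u]_{1/2})\,[u]_1^2 .$$

*Proof.* For $\lambda>0$ define $v_\lambda\in H^1$ by

$$\hat v_\lambda(\xi)=\mathbf 1_{\xi<0}\,\hat u(\xi-\lambda). \tag{3.1}$$

Then $h=e^{i\lambda x}u-v_\lambda\in\mathcal H_0$, and $e^{2i\lambda x}u^2=h^2+2e^{i\lambda x}uv_\lambda-v_\lambda^2$. The term $h^2$ has no negative frequencies. By Sobolev's inequality and interpolation, $\|v_\lambda\|_4^2\le C\|v_\lambda\|_2[u]_{1/2}$. Therefore

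$$\int_{2\lambda}^\infty|\widehat{u^2}(-\xi)|^2d\xi\le C(1+[u]_{1/2})^2\int_\lambda^\infty|\hat u(-\xi)|^2d\xi .$$

Integrating against $\lambda^{2s-1}d\lambda$ gives

$$[u^2]_s\le C_s(1+[u]_{1/2})\,[u]_s . \tag{3.2}$$

Next, for $f\in X$, $v\in P_-L^2$ and almost every $\xi>0$,

$$\widehat{f\bar v}(-\xi)=\frac1{2\pi}\int_0^\infty\hat f(-\xi-\eta)\,\overline{\hat v(-\eta)}\,d\eta . \tag{3.3}$$

To see this, split $f$ at frequency $-\lambda$ into a part in $H^1$ and a part in $\mathcal H_\lambda$. The second part contributes nothing when $\xi>\lambda$.

Take $f=u^2$ and $v=g$, and note that $\|g\|_2=[u]_1$. By Cauchy–Schwarz,

$$|\hat N(-\xi)|^2\le C[u]_1^2\int_\xi^\infty|\widehat{u^2}(-\tau)|^2d\tau,$$

and hence $[N]_s\le C[u]_1[u^2]_{s+1/2}$. By Hardy's inequality,

$$\int_0^\infty|\hat N(-\xi)|\,d\xi\le\int_0^\infty\tau|\widehat{u^2}(-\tau)|\Big(\frac1\tau\int_0^\tau|\hat g(-\eta)|\,d\eta\Big)d\tau\le C[u^2]_1[u]_1 .$$

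Now apply (3.2). ∎

**Proposition 3.** *Let $u_0\in X$, $|u_0|=1$, and let $[u_0]_{1/2}+[u_0]_3\le\varepsilon$ with $\varepsilon$ sufficiently small. Then the solution is global, and*

$$\|g_x(t)\|_\infty\le\frac{C\varepsilon}{(1+t)^2},\qquad\int_0^\infty\|g(t)-e^{-t\Lambda}g(0)\|_\infty\,dt\le C\varepsilon^2 . \tag{3.4}$$

*Proof.* For $\xi<0$, (2.1) reads $\partial_t\hat u=-|\xi|\hat u+\hat N$. By Lemma 2, for $s\ge\frac12$,

$$\frac12\frac d{dt}[u]_s^2+[u]_{s+1/2}^2\le C_s(1+[u]_{1/2})\,[u]_s[u]_1[u]_{s+1/2}. \tag{3.5}$$

Interpolation gives $[u]_s[u]_1\le[u]_{1/2}[u]_{s+1/2}$. Put $E_n=[u]_{(n+1)/2}^2$. As long as $E_0$ is small, we get $E_n'\le-E_{n+1}$ for $0\le n\le5$. In particular $E_0$ stays small, $\int E_1\,dt\le\varepsilon^2$, and

$$\frac d{dt}\sum_{n=0}^5\frac{(1+t)^n}{n!}E_n\le0 .$$

Thus $E_n\le C\varepsilon^2(1+t)^{-n}$, and the solution is global by Lemma 1. The first estimate follows from $\|g_x\|_\infty^2\le\|g_x\|_2\|g_{xx}\|_2=(E_3E_5)^{1/2}$.

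For $\xi<0$, the Fourier transform of $g(t)-e^{-t\Lambda}g(0)$ is $\int_0^t|\xi|e^{-(t-s)|\xi|}\hat N(\xi,s)\,ds$. Integrate its modulus in $t$ and $\xi$. By Lemma 2 the result is at most $C\int_0^\infty E_1\,ds\le C\varepsilon^2$. ∎

## 4. Proof of Theorem A

### Step 1. The data

Order the points so that $q_1<\dots<q_k$. For $p\in\mathbb R^k$ near $(q_1,\dots,q_k)$ put

$$F_p(x)=\sum_{j=1}^k\frac1{x-p_j},\qquad A_p=\frac{1-iF_p}{1+iF_p}=e^{i\alpha_p}.$$

Since $\operatorname{Im}F_p<0$ in the upper half-plane, the rational function $A_p$ lies in $\mathcal H_0$. Also $A_p-1=O(1/|x|)$. We have $\alpha_p'=-2F_p'/(1+F_p^2)>0$, so $\alpha_p$ increases from $0$ to $2\pi k$, with $\alpha_p(p_j)=(2j-1)\pi$ and $\alpha_p'(p_j)=2$.

Fix $r\in(0,\frac12]$ so small that the intervals $I_j=[q_j-r,q_j+r]$ are disjoint, and $\frac32\le\alpha_p'\le\frac52$ on them for all $p$ in the cube $Q=\prod_j[q_j-\frac r2,q_j+\frac r2]$. Constants $C$ below do not depend on $p\in Q$ or on $\varepsilon$.

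For $\operatorname{Re}\zeta\ge3$ let $L(\zeta)=(\log\zeta)^\beta$. Then

$$|L^{(n)}(\zeta)|\le C_n|\zeta|^{-n}\log^{\beta-1}|\zeta|\qquad(n\ge1). \tag{4.1}$$

Our data are

$$u_0=e^{i\phi_0},\qquad\phi_0=\alpha_p+\varepsilon\vartheta,\qquad\vartheta(x)=2\operatorname{Im}L(3+ix).$$

Integrating $L'$ along the circular arc from $|3+ix|$ to $3+ix$ gives $|\vartheta(x)|\le C\log^{\beta-1}(3+|x|)$.

The function $L'(3+iz)$ belongs to the Hardy class $H^2$ of the lower half-plane, and $i\vartheta=L(3+ix)-L(3-ix)$. Hence

$$e^{-t\Lambda}\Lambda P_-(i\vartheta)=-L'(\zeta),\qquad\zeta=3+t+ix. \tag{4.2}$$

In particular $\|\vartheta\|_{\dot H^{1/2}}^2=4\int_0^\infty\!\int|L'(\zeta)|^2dx\,dt$, which is finite because $2\beta-2<-1$. So $\vartheta,u_0\in X$.

Write $u_0=A_p+i\varepsilon\vartheta+f$, where

$$f=A_p(e^{i\varepsilon\vartheta}-1-i\varepsilon\vartheta)+i\varepsilon(A_p-1)\vartheta .$$

Then $\|f\|_{X^3}\le C\varepsilon$ and $|f(x)|\le C\varepsilon\log^{2\beta-2}(3+|x|)$. Since $[A_p]_s=0$, Proposition 3 applies with $C\varepsilon$ in place of $\varepsilon$.

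### Step 2. Reduction to an ordinary differential equation

We have

$$e^{-t\Lambda}\Lambda P_-f(x)=\frac1{2\pi}\int\frac{f(y)\,dy}{(t+i(x-y))^2}.$$

For $t\le1$ this is $O(\varepsilon)$, by the $X^3$ bound. For $t\ge1$, splitting at $|y|=\sqrt t$ bounds it by $C\varepsilon\big(t^{-3/2}+t^{-1}\log^{2\beta-2}(3+t)\big)$, which is integrable in $t$.

Integrating $L''$ along a circular arc gives $|L'(\zeta)-L'(|\zeta|)|\le C|x||\zeta|^{-2}\log^{\beta-1}|\zeta|$. The integral of this bound over $t\ge T$ is at most $C\log^{\beta-1}(3+T)$, uniformly in $x$.

Combining these two estimates with (3.4) and (4.2), we obtain

$$2g=-b+\rho,\qquad b(x,t)=2\varepsilon L'(|\zeta|),$$

where $\gamma(T):=\sup_x\int_T^\infty|\rho|\,dt$ satisfies $\gamma(0)\le C\varepsilon$ and $\gamma(T)\to0$. Moreover $0<b\le\varepsilon/(3+t)$, and by (4.1), for each $x$,

$$\int_0^tb(x,s)\,ds-2\varepsilon\log^\beta(3+t)\quad\text{converges as }t\to\infty. \tag{4.3}$$

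Equation (2.1) becomes

$$\phi_t=-b\sin\phi+\operatorname{Im}(u\bar\rho).$$

Let $D=\operatorname{dist}(\phi,2\pi\mathbb Z)\in[0,\pi]$. Then $D_t\le-b|\sin\phi|+|\rho|$ for almost every $t$, so

$$D(x,t)+\int_T^tb|\sin\phi|\,ds\le D(x,T)+\gamma(T)\qquad(t\ge T). \tag{4.4}$$

Thus $\phi_t(x,\cdot)$ is integrable and $\phi(x,t)$ converges for each $x$. Since $\int_0^\infty b\,dt=\infty$, the limit is a multiple of $\pi$.

### Step 3. Placing the bubbles

Let $\Omega$ be the closure of $\mathbb R\setminus\bigcup_jI_j$. By the choice of $r$, for small $\varepsilon$ and all $p\in Q$:

- (a) $\gamma(0)\le r/4$, and $1\le\phi_0'\le3$ on each $I_j$;
- (b) $D(x,0)\le\pi-r/2$ on $\Omega$;
- (c) if $p_j=q_j\pm\frac r2$, then $\mp\big(\phi_0(q_j)-(2j-1)\pi\big)\in[\frac r2,\frac{3r}2]$.

On the faces in (c), (4.4) gives $D(q_j,t)<\pi$ for all $t$, so $\phi(q_j,t)-(2j-1)\pi$ keeps its sign. Hence for each $n\in\mathbb N$ the continuous map

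$$Q\ni p\mapsto\big(\phi(q_j,n)-(2j-1)\pi\big)_{j=1}^k$$

has $j$th component of opposite signs on the two faces $p_j=q_j\pm\frac r2$. By the Poincaré–Miranda theorem such a map has a zero $p^n$.

For $p=p^n$, (4.4) gives $D(q_j,t)\ge\pi-r/4$ for all $t\le n$ and all $j$. From now on let $p$ be a limit point of $(p^n)$. By continuous dependence,

$$D(q_j,t)\ge\pi-r/4\ \text{ for all }t,\qquad\text{and hence}\qquad u(q_j,t)\to-1. \tag{4.5}$$

On $\Omega$, (b) and (4.4) force $D\to0$ pointwise. The convergence is uniform. Indeed, $u(T)-u_0\in H^1$, so $D(\cdot,T)$ is continuous on the compact set $\Omega\cup\{\infty\}$ and vanishes at $\infty$. Given $\delta>0$, the open sets $\{x:D(x,T)+\gamma(T)<\delta\}$, $T>0$, cover this set. Take a finite subcover and apply (4.4). Thus

$$u\to1\quad\text{uniformly on }\Omega. \tag{4.6}$$

### Step 4. The profile

Fix $j$ and write $q=q_j$. Let $a_1(t)+ia_2(t)=2(u\bar g)(q,t)$. By (4.5), at $x=q$,

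$$|a_1+ia_2-b|\le b|1+u|+|\rho|\le2b|\sin\phi|+|\rho| .$$

Since $D(q,t)\to\pi$, (4.4) shows that the right side has time integral at most $3\gamma(0)\le C\varepsilon$. Put $\nu(t)=\exp\int_0^ta_1$. For small $\varepsilon$ it follows that

$$\int_0^\infty|a_2|\le C\varepsilon,\qquad\nu(s)\le2\nu(t)\ \ (s\le t),\qquad\nu(t)\le2(1+t)^{1/2}. \tag{4.7}$$

By (4.3), $\nu(t)\exp(-2\varepsilon\log^\beta(3+t))$ has a finite positive limit.

For $x\in I_j\setminus\{q\}$ put $y=x-q$ and $\psi=\phi(x,t)-\phi(q,t)$. By (2.1),

$$\psi_t=a_1\sin\psi-a_2(1-\cos\psi)+2yh,\qquad h=\operatorname{Im}\Big(u(x,t)\,\frac{\bar g(x,t)-\bar g(q,t)}y\Big),$$

and $|h|\le C\varepsilon(1+t)^{-2}$ by (3.4). So $Z=y\cot(\psi/2)$ satisfies

$$Z_t=-a_1Z+a_2y-(y^2+Z^2)h .$$

In integrated form,

$$Z=\frac M\nu+\frac y\nu\int_0^t\nu a_2\,ds,\qquad M(x,t)=Z(x,0)-\int_0^t\nu\,(y^2+Z^2)h\,ds. \tag{4.8}$$

At $t=0$, (a) gives $1\le\psi/y\le3$ and $|\psi|\le\frac32$, whence $\frac12\le Z(x,0)\le2$. As long as $|Z|\le5$, (4.7) gives $|M-Z(x,0)|\le C\varepsilon$, and then $|Z|\le4+C\varepsilon$. By continuity, for small $\varepsilon$ we have $|Z|<5$ and $\frac14\le M\le3$ for all $t$.

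For fixed $t$, both $Z$ and $h$ have limits as $x\to q$; that of $Z$ is $2/\phi_x(q,t)$, which is finite because $|Z|<5$. By dominated convergence, $M(x,t)$ tends to some $M_*>0$ as $(x,t)\to(q,\infty)$. Likewise $\nu(t)^{-1}\int_0^t\nu a_2\,ds\to0$, since $\nu\to\infty$. So (4.8) gives

$$\cot\frac\psi2=\frac M{\nu y}+o(1)\qquad\text{uniformly in }x .$$

Now $u(x,t)=u(q,t)\frac{z+i}{z-i}$ with $z=\cot\frac\psi2$. This fraction is a Lipschitz function of $z\in\mathbb R$ and equals $-\omega(1/z)$. With (4.5) we get

$$u(x,t)=\omega(\nu y/M)+o(1)\qquad\text{uniformly on }I_j\setminus\{q\} .$$

Choose $c_j$ so that $\ell_j\nu\to M_*$. Where $|y|\le\nu^{-1/2}$, the ratio of $\nu y/M$ to $y/\ell_j$ tends to $1$ uniformly, and $|Y\omega'(Y)|\le1$ for all $Y$. Where $|y|\ge\nu^{-1/2}$, both $\omega(\nu y/M)$ and $\omega(y/\ell_j)$ tend to $1$ uniformly. Hence $u-\omega((x-q_j)/\ell_j)\to0$ uniformly on $I_j$.

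The $j$th bubble tends to $1$ uniformly outside the interior of $I_j$. Together with (4.6), this proves Theorem A. ∎

## 5. Proof of Theorem B(i)

For $\lambda\ge0$ let $d_\lambda(f)=\inf\{\|f-h\|_\infty:h\in\mathcal H_\lambda\}$. This seminorm is nonincreasing in $\lambda$. For $\lambda>0$ and smooth $f,u$ that are bounded with all their derivatives, with $|u|=1$, we have

$$d_\lambda(f)\le C\lambda^{-3}\|f'''\|_\infty, \tag{5.1}$$

$$\|\partial_x^ng\|_\infty\le C\sum_{\lambda\in2^{\mathbb Z}}\lambda^{n+1}d_\lambda(u)\qquad(n=0,1), \tag{5.2}$$

$$d_\lambda(e^{-t\Lambda}f)\le e^{-\lambda t}d_\lambda(f), \tag{5.3}$$

$$d_\lambda(\bar gu^2)\le3\|g\|_\infty\, d_{\lambda/2}(u). \tag{5.4}$$

The first two are the classical Jackson and Bernstein estimates. For (5.1), compare $f$ with its smooth frequency truncation to $[-\lambda,\lambda]$ and use Taylor's formula. For (5.2), the smooth dyadic piece of $\partial_x^ng$ with frequencies in $[-8\lambda,-2\lambda]$ is the convolution of $u$ with a kernel of $L^1$ norm $C\lambda^{n+1}$ that annihilates $\mathcal H_\lambda$. These pieces sum to $\partial_x^ng$, since the smooth truncation of $g$ to $|\xi|\le\lambda$ is $O(\lambda)$.

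For (5.3), the multiplier $e^{-t|\xi|}$ preserves $\mathcal H_\lambda$. On $\xi\le-\lambda$ it agrees with $e^{-\lambda t}e^{-t|\xi+\lambda|}$, whose kernel has $L^1$ norm $e^{-\lambda t}$. For (5.4), use $\bar g\in\mathcal H_0$, $u^2-h^2=(u-h)(u+h)$ and $d_{\lambda/2}(u)\le1$.

In (1.2) we have $u-\theta\in\mathcal H_0$. After a shift of time we may therefore assume that $d_0(u(t))\le\delta$ for all $t\ge0$, and that $u$ has bounded derivatives up to $t=0$. Fix $T$. By (5.1),

$$K=\sup\{(\lambda t)^3d_\lambda(u(t)):\lambda>0,\ 0<t\le T\}<\infty .$$

From $d_\lambda(u(t))\le\min(\delta,K(\lambda t)^{-3})$ and (5.2) we get, for $t\le T$,

$$\|g\|_\infty\le\frac{C\delta^{2/3}K^{1/3}}t,\qquad\|g_x\|_\infty\le\frac{C\delta^{1/3}K^{2/3}}{t^2},\qquad d_\lambda(u)\le\frac{\delta^{1/3}K^{2/3}}{(\lambda t)^2}.$$

By (2.1), $u_t+\Lambda u-\bar gu^2=\frac12(\Lambda u-iu_x)\in\mathcal H_0$. Duhamel's formula on $[t/2,t]$, with (5.3) and (5.4), gives

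$$d_\lambda(u(t))\le\delta e^{-\lambda t/2}+3\int_{t/2}^te^{-\lambda(t-s)}\|g(s)\|_\infty\, d_{\lambda/2}(u(s))\,ds\le\frac{C\delta(1+K)}{(\lambda t)^3}.$$

So $K\le C\delta$ if $\delta_0$ is small, independently of $T$. Hence $\|g\|_\infty\le C\delta/t$ and $\|g_x\|_\infty\le C\delta/t^2$.

Differentiating (2.1) gives $|\partial_tu_x|\le2|g||u_x|+2|g_x|$, so $\|u_x(t)\|_\infty=O(t^{C_0\delta})$. At $x=\xi_j$ and $x=\xi_j+\mu_j$, the values of $u$ are within $\delta+o(1)$ of $-1$ and $-i$. Taking $\delta_0\le\frac1{10}$, we conclude that $\|u_x\|_\infty\ge1/\mu_j$ for large $t$. ∎

## 6. Proof of Theorem B(ii)

The main point is that the renormalized $\dot H^{1/2}$ norm of the *phase* decreases along the flow. For $u=e^{i\phi}\in X$ we have $\phi_x\in L^2$, and we define $\Lambda\phi\in L^2$ by $2P_+\phi_x=\phi_x+i\Lambda\phi$.

**Lemma 4.** *If $u=e^{i\phi}\in X$, then $\int\operatorname{Im}(u\bar g)\,\Lambda\phi\,dx\le0$.*

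*Proof.* Let $w(\xi)=\hat u(-\xi)$, take $v_\lambda$ from (3.1), and put $G_\lambda=u\bar v_\lambda\in H^1$. By Fubini,

$$\int_0^\infty\lambda\|v_\lambda\|_2^2\,d\lambda=\int_0^\infty[v_\lambda]_{1/2}^2\,d\lambda=\tfrac12\|g\|_2^2 .$$

By (3.3), $\hat G_\lambda(-\xi)=\frac1{2\pi}\int_0^\infty w(\xi+\eta)\overline{w(\lambda+\eta)}\,d\eta$ for $\xi>0$. Its modulus is symmetric in $\xi$ and $\lambda$. Since $|G_\lambda|=|v_\lambda|$,

$$\int_0^\infty[G_\lambda]_{1/2}^2\,d\lambda=\int_0^\infty\lambda\|P_-G_\lambda\|_2^2\,d\lambda\le\tfrac12\|g\|_2^2 .$$

By Plancherel's theorem and the product rule,

$$-[G_\lambda]_{1/2}^2\le\int\bar G_\lambda(-i\partial_x)G_\lambda\,dx=\int\phi_x|v_\lambda|^2dx+[v_\lambda]_{1/2}^2 .$$

Integrate in $\lambda$. With $\sigma=\int_0^\infty|v_\lambda|^2d\lambda\in L^1$, we obtain $\int\phi_x\sigma\,dx\ge-\|g\|_2^2$.

By (3.3) again, for $\xi>0$,

$$\hat\sigma(-\xi)=\frac1{2\pi}\int_0^\infty w(\xi+\eta)\,\eta\,\overline{w(\eta)}\,d\eta=\widehat{u\bar g}(-\xi).$$

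As $\sigma$ is real, $\sigma=2\operatorname{Re}P_-(u\bar g)$. Using $P_-(\phi_xu)=-g$, we find

$$\int\phi_x\sigma\,dx=\operatorname{Re}\int(\phi_x+i\Lambda\phi)\,u\bar g\,dx=-\|g\|_2^2-\int\operatorname{Im}(u\bar g)\,\Lambda\phi\,dx .$$

Comparing with the lower bound proves the lemma. ∎

We also use two classical facts. Let $\psi$ be smooth and real on the unit circle, and let $\Gamma f=P_-(e^{i\psi}f)$ be the Hankel operator on the Hardy space of the disc.

- Nehari's theorem [8]: $\|\Gamma\|$ is the $L^\infty$ distance from $e^{i\psi}$ to the bounded holomorphic functions.
- The Szegő–Widom identity [13]: $\det(I-\Gamma^*\Gamma)=\exp\big(-\sum_{n\ge1}n|\hat\psi_n|^2\big)$.

Since $0\le\Gamma^*\Gamma\le I$, the determinant is at most $1-\|\Gamma\|^2$. The resulting inequality passes to continuous $\psi$ by Fejér means, and to the line by the Cayley transform. Thus

$$d_0(e^{i\psi})^2\le1-\exp\Big(-\frac1{4\pi}\|\psi\|_{\dot H^{1/2}}^2\Big)\qquad\text{for real }\psi\in H^1(\mathbb R). \tag{6.1}$$

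Now let $u$ be the maximal solution from Lemma 1. Constants may depend on $u_0$. Since $u_t\perp u$, we have $\frac12\frac d{dt}\|u\|_{\dot H^{1/2}}^2=-\|u_t\|_2^2$. So $\|u\|_{\dot H^{1/2}}\le C$ and $\int_0^{T_*}\|u_t\|_2^2\,dt\le C$.

Let $\psi=\phi-\phi_0\in C^1([0,T_*);H^1)$. By (2.1) and Lemma 4,

$$\frac12\frac d{dt}\|\psi\|_{\dot H^{1/2}}^2=\int\phi_t(\Lambda\phi-\Lambda\phi_0)\,dx\le\|u_0'\|_2\|u_t\|_2 .$$

Hence $\|\psi(t)\|_{\dot H^{1/2}}^2\le C\sqrt t$. By (6.1), $d_0(e^{2i\psi})\le1-2\kappa$ with $\kappa=\frac14e^{-C\sqrt t}$.

We have $u^2=e^{2i\psi}u_0^2$. Multiplying approximants of the two factors gives $d_\lambda(u^2)\le d_0(e^{2i\psi})+2d_\lambda(u_0^2)$. By (5.1), this is at most $1-\kappa$ for $\lambda=C/\kappa$.

Let $\Pi$ project onto frequencies below $-\lambda$. Then $\Pi(\bar gh)=0$ for $h\in\mathcal H_\lambda$, and $\Pi g=\Pi(\bar gu^2)-\Pi u_t$ by (2.1). Therefore

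$$\|g\|_2\le\|\Pi g\|_2+\lambda^{1/2}[u]_{1/2}\le(1-\kappa)\|g\|_2+\|u_t\|_2+C\kappa^{-1/2}.$$

So $[u]_1\le Ce^{C\sqrt t}(1+\|u_t\|_2)$. The same bound holds for the solution $\bar u$, and $\|u_x\|_2^2=[u]_1^2+[\bar u]_1^2$. Hence

$$\int_0^T\|u_x\|_2^2\,dt\le Ce^{C\sqrt T}\qquad(T<T_*).$$

Finally, (3.5) gives $\frac d{dt}[u]_3^2\le C[u]_1^2[u]_3^2$. If $T_*$ were finite, Gronwall's inequality would bound $[u]_3$, and hence $\|g\|_{H^2}$, on $[0,T_*)$. This contradicts Lemma 1. ∎
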